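\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{String Background Equations with Thermal Energy\\
beyond the Perfect Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop thermal source in the background equations of closed strings is
usually taken to be a perfect fluid. We calculate its first gradient
correction on a general stationary background of metric, antisymmetric tensor
and dilaton, for the bosonic, type II and heterotic strings, at any temperature
below the Hagedorn temperature. Up to field redefinitions, the correction is a
sum of two squares, $-\chi_L(dK+\iota_KH)^2-\chi_R(dK-\iota_KH)^2$, where $K$
is the thermal Killing vector. The coefficients are given as sums over mass
levels, and the corrected equations of motion are derived. For the bosonic
string the coefficients follow from the pressure alone. For the heterotic
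string, vorticity couples to the antisymmetric tensor at every such
temperature.
\end{abstract}

\bigskip

A theory that contains both gravity and matter should supply both sides of the
Einstein equation of a hot universe. In string theory the geometrical side
comes from the sphere. The thermal side comes from the torus \cite{Pol}, whose
tadpoles shift the background \cite{FS}.

Motivated by the cosmological solutions of ref.~\cite{ABEN}, Shiraishi
\cite{Shi} obtained the traceless part of this equation from the thermal
graviton tadpole of the bosonic string in flat space. He asked whether the
dilaton tadpole contains the free energy or the trace of the energy-momentum
tensor. Hellmund and Kripfganz \cite{HK} derived the graviton and dilaton
equations for the heterotic string, and Tseytlin and Vafa \cite{TV} developed
the resulting cosmology. The tree-level side has since been extended to all
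orders in $\alpha'$ for homogeneous universes \cite{BBF}. In these works the
thermal source is a perfect fluid, which does not feel the gradients of the
background.

More is known in special cases. Near the Hagedorn temperature the singular part
of the free energy on a curved background is that of one winding mode, the
thermal scalar \cite{AW,HP,KL,MVZ}. The torus amplitude is also known on
solvable backgrounds, such as flat space with a rotation \cite{RT,SU}. In field
theory, gradient corrections are organized by the equilibrium partition
function \cite{hydro}, and their second-order coefficients are known for free
fields of low spin \cite{KS}. To our knowledge, these coefficients have not been
found for the full string gas on a general background.

In this letter we find them. We expand the torus amplitude of the sigma model
in each thermal winding sector, keeping $\alpha'T^2$ fixed. The treatment of
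zero modes is that of ref.~\cite{AMT}, where the sector without winding was
studied. For the world-sheet fermions we fix a few local constants by means of
exact conformal field theories, an idea used for threshold corrections in
ref.~\cite{KK}. The results are the effective Lagrangian
(\ref{main})--(\ref{chi}) and the equations of motion
(\ref{eqG})--(\ref{T}). We work in sigma-model perturbation theory, and use the
standard identification of the torus amplitude with the one-loop term of the
effective action, up to field redefinitions \cite{FT}.

\bigskip

We take a Euclidean background $G_{\mu\nu}$, $B_{\mu\nu}$, $\Phi$ in the
critical dimension $D$, invariant under a vector field $K$. Ramond--Ramond and
Yang--Mills backgrounds are set to zero. The flow of $K$ by unit parameter is
the thermal identification, so that $\beta(x)=\sqrt{K^2}$ is the local inverse
temperature. With $H=dB$ we define
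\begin{equation}
F_{\mu\nu}=\nabla_\mu K_\nu-\nabla_\nu K_\mu\,,\quad
h_{\mu\nu}=K^\rho H_{\rho\mu\nu}\,,\quad F_L=F+h\,,\quad F_R=F-h\,.
\end{equation}
Squares and dots denote full contractions, as in
$F\cdot h=F_{\mu\nu}h^{\mu\nu}$, and
$H^2_{\mu\nu}=H_{\mu\alpha\beta}H_\nu{}^{\alpha\beta}$. The tensors $F$, $h$
and $H$ are of first order in derivatives, and the curvature is of second order.
The tree-level action is
\begin{equation}
I_0=-\frac1{2\kappa^2}\int d^Dx\sqrt G\,e^{-2\Phi}
\Big(R+4(\nabla\Phi)^2-\frac1{12}H^2\Big)\,,
\end{equation}
and its field equations include
\begin{equation}
\mathcal E_{\mu\nu}\equiv R_{\mu\nu}-\frac14H^2_{\mu\nu}
+2\nabla_\mu\nabla_\nu\Phi=0\,.
\end{equation}

The world sheet is the flat torus with coordinate $\sigma^1+\tau\sigma^2$,
$0\le\sigma^{1,2}<1$, and area $\tau_2$. Indices $a,b$ refer to its Cartesian
coordinates $x,y$. The dilaton does not couple to a flat world sheet. In the
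sector that winds $m$ and $n$ times along the two cycles, we remove the winding
by the flow of $K$. The bosonic action for the remaining periodic field is
\begin{equation}
S=\frac1{4\pi\alpha'}\int dx\,dy\,
(\delta^{ab}G_{\mu\nu}+i\epsilon^{ab}B_{\mu\nu})
(\partial_aX^\mu+A_aK^\mu)(\partial_bX^\nu+A_bK^\nu)\,,
\label{S}
\end{equation}
where $A_a=\partial_a(m\sigma^1+n\sigma^2)$. We put
\begin{equation}
\lambda=n-m\tau\,,\qquad A_x+iA_y=\frac{i\lambda}{\tau_2}\,,\qquad
s=\frac{|\lambda|^2}{4\pi\alpha'\tau_2}\,.
\end{equation}
A constant map has action $sK^2$. The torus amplitude, which is the logarithm
of the partition function of the gas, therefore has the form
\begin{equation}
W=\int_{\mathcal F}\frac{d\tau_1d\tau_2}{2\tau_2}
\sum_{m,n}\sum_{\rm spin}Z_{\rm osc}
\int\frac{d^Dx\sqrt G}{(4\pi^2\alpha'\tau_2)^{D/2}}\;e^{-sK^2}\,(1+C)\,.
\label{W}
\end{equation}
Here $\mathcal F$ is the fundamental domain and $Z_{\rm osc}$ is the
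flat-space factor of oscillators and ghosts. For the superstrings it includes
the thermal signs of the spin structures \cite{AW}. Our task is to find $C$.

Only even orders occur in $C$. Each $K$ comes with one $A_a$, and the
reflection of the world sheet through the origin makes their number even. The
total number of space-time indices in a scalar is even, so the number of
derivatives is then even too.

\bigskip

We start with the bosonic string. We write $X=\exp_x\xi$ with $\int\xi=0$, so
that terms linear in $\xi$ drop out. We continue the world sheet to
$2+\varepsilon$ dimensions, with the rule
$\epsilon^{ab}\epsilon^{cd}=\delta^{ac}\delta^{bd}-\delta^{ad}\delta^{bc}$.
Then the local measure is trivial, and the sum over nonzero momenta obeys
$\sum_k'1=-1$. The propagator at coincident points is $\Delta\,G^{\mu\nu}$,
where
\begin{equation}
\Delta=\frac{2\pi\alpha'}{\tau_2}{\sum_k}'\frac1{k^2}
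=-\frac{\alpha'}{\varepsilon}+\text{finite}\,.
\end{equation}

Three terms of second order are independent of $K$. The vertex from
$G_{\mu\nu}(X)=\delta_{\mu\nu}-\frac13R_{\mu\alpha\nu\beta}\xi^\alpha\xi^\beta$
gives $\frac16R\Delta\sum'1=-\frac16R\Delta$. The Jacobian of the condition
$\int\xi=0$ is the determinant of the world-sheet average of
$\delta_{\mu\nu}-\frac13R_{\mu\alpha\nu\beta}\xi^\alpha\xi^\beta$, and gives
$-\frac13R\Delta$. Two vertices from
$B_{\nu\rho}(X)=\frac13H_{\mu\nu\rho}\xi^\mu$ give
\begin{equation}
-\frac{\pi\alpha'}{6\tau_2}H^2\!\!{\sum_{k_1+k_2+k_3=0}}'
\frac{(k_1\times k_2)^2}{k_1^2k_2^2k_3^2}
=-\frac{\pi\alpha'}{24\tau_2}H^2\!\!{\sum_{k_1+k_2+k_3=0}}'
\Big(\frac6{k_3^2}-\frac{3k_3^2}{k_1^2k_2^2}\Big)=\frac18H^2\Delta\,.
\end{equation}
The first step is Heron's formula. In the second, the sums of $1/k_3^2$ and of
$k_3^2/(k_1^2k_2^2)$ both equal $-2\sum'k^{-2}$. For the former, two values of
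$k_1$ are excluded at each $k_3$. For the latter, one expands
$k_3^2=(k_1+k_2)^2$. The three terms add up to
\begin{equation}
-\frac12\Delta\Big(R-\frac14H^2\Big)\,.
\label{noK}
\end{equation}

The terms that depend on $K$ come from the Gaussian integral. Indeed, a cubic
vertex containing $K$ is already of second order and has zero expectation
value, and the cubic $H$ vertex cannot be contracted with a single quadratic
vertex. Using $d\,\iota_KB=-h$ in eq.~(\ref{S}), we find the quadratic kernel
\begin{equation}
\mathcal O_{\mu\nu}=k^2G_{\mu\nu}+i(A\cdot k)F_{\mu\nu}+(A\times k)h_{\mu\nu}
+\frac12A^2\,\nabla_\mu\nabla_\nu K^2\,,
\end{equation}
with $A\times k=\epsilon^{ab}A_ak_b$. The second-order part of
$-\frac12{\rm Tr}\log\mathcal O$ is
\begin{equation}
-\frac{A^2\,\Box K^2}4{\sum_k}'\frac1{k^2}
+\frac14{\sum_k}'\frac{(A\cdot k)^2F^2-(A\times k)^2h^2
-2i(A\cdot k)(A\times k)F\cdot h}{k^4}\,.
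\label{gauss}
\end{equation}
We split $k_ak_b$ into its traceless and trace parts. The momenta are
$k_x+ik_y=2\pi i\ell/\tau_2$ with $\ell\in\mathbb Z+\tau\mathbb Z$. The
traceless part of (\ref{gauss}) is
\begin{equation}
\frac1{64\pi^2}{\sum_\ell}'
\Big(\frac{\lambda^2}{\ell^2}F_L^2
+\frac{\bar\lambda^2}{\bar\ell^2}F_R^2\Big)\,,\qquad
{\sum_\ell}'\frac1{\ell^2}=\frac{\pi^2}3E_2(\tau)-\frac\pi{\tau_2}\,,
\label{spin2}
\end{equation}
where we have used the value of the sum for an isotropic regulator. Here
$E_2=1-24\sum_{l\geq1}\sigma_1(l)q^l$, $q=e^{2\pi i\tau}$, and $\sigma_1(l)$ is
the sum of the divisors of $l$. In the trace part we use the Killing identity
$\Box K^2=\frac12F^2-2R_{\mu\nu}K^\mu K^\nu$ and
$\varepsilon\Delta\to-\alpha'$:
\begin{align}
&\frac{s\Delta}2\Big(-\Box K^2+\frac{F^2}{2+\varepsilon}
-\frac{1+\varepsilon}{2+\varepsilon}\,h^2\Big)\nonumber\\
&\qquad=s\Delta\Big(R_{\mu\nu}-\frac14H^2_{\mu\nu}\Big)K^\mu K^\nu
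+\frac{s\alpha'}{16}\big(F_L^2+F_R^2\big)\,.
\label{spin0}
\end{align}

The terms with $\Delta$ in (\ref{noK}) and (\ref{spin0}) can be discarded
together. Since
$K^\mu K^\nu\nabla_\mu\nabla_\nu\Phi=\frac12\nabla K^2\cdot\nabla\Phi$, we have
\begin{align}
&e^{-sK^2}\Big(sK^\mu K^\nu-\frac12G^{\mu\nu}\Big)
\Big(R_{\mu\nu}-\frac14H^2_{\mu\nu}\Big)\nonumber\\
&\qquad=e^{-sK^2}\Big(sK^\mu K^\nu-\frac12G^{\mu\nu}\Big)\mathcal E_{\mu\nu}
+\nabla_\mu\big(e^{-sK^2}\nabla^\mu\Phi\big)\,.
\end{align}
The last term is a total derivative. The first vanishes on a tree-level
solution, and off shell it is removed by a local field redefinition of order
$\kappa^2$. Adding the remaining terms, with $\bar\lambda-\lambda=2im\tau_2$,
we obtain
\begin{equation}
C=w_B\,F_L^2+\overline{w_B}\,F_R^2\,,\qquad
w_B=\frac\lambda{192}\Big(\lambda E_2+\frac{6im}\pi\Big)\,.
\label{CB}
\end{equation}
The function $w_B$ is holomorphic in $\tau$. By (\ref{spin2}) and
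(\ref{spin0}), it is invariant under simultaneous modular transformations of
$\tau$ and $(m,n)$.

\bigskip

We now add the world-sheet fermions. They couple to the spin connections with
torsion $\pm\frac12H$ \cite{HW}. We use a regularization that is covariant in
space-time, which for the heterotic string includes the usual counterterms
that cancel the Lorentz anomaly \cite{HT}. An odd spin structure has ten
fermion zero modes and does not contribute below fourth order. Let
$\delta=2,3,4$ label the even spin structures.

The flow of $K$ rotates a tangent vector at the rate
$\nabla_\nu K_\mu=-\frac12F_{\mu\nu}$, and the torsion changes $F$ into $F_L$
or $F_R$. Thus the left-moving and right-moving fermions see the constant
connections $-\frac12A_aF_L$ and $-\frac12A_aF_R$. The left-moving Pfaffian is
the product of $\det^{1/2}(1+i\lambda F_L/4\pi\ell)$ over the lattice shifted
by a half period. At second order it contributes
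\begin{equation}
-\frac{\lambda^2F_L^2}{64\pi^2}
\Big(\frac{\pi^2}3E_2-\frac\pi{\tau_2}+\wp_\delta\Big)\,,\qquad
\wp_\delta=-\frac{\theta_\delta''(0)}{\theta_\delta(0)}-\frac{\pi^2}3E_2\,,
\end{equation}
where $\wp_\delta$ is the Weierstrass function at that half period. The
right-moving one is similar. On a supersymmetric side, the function $w_B$ is
therefore replaced by
\begin{equation}
w_\delta=-\frac{\lambda^2\,\wp_\delta}{64\pi^2}\,,
\end{equation}
up to a local term.

Two things remain undetermined. First, the fermion loop with two insertions of
$A_a$ is logarithmic by power counting. Its finite local part is a constant
times $A^2$, multiplied by $F_L^2$, $F_R^2$ or $F_L\cdot F_R$. Second, there
are fermion graphs without $K$. Those with a curvature vertex vanish, because
the curvature is antisymmetric in a pair of indices that the fermion
propagator identifies. The others are proportional to $H^2$. Writing $w_L$ and
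$w_R$ for $w_B$ or $w_\delta$ according to the type of each side, we have
\begin{equation}
C=w_LF_L^2+\overline{w_R}\,F_R^2
+s\alpha'\big(c_1F_L^2+c_2F_R^2+c_3F_L\cdot F_R\big)+\alpha'b\,H^2\,.
\label{Cgen}
\end{equation}
The $c_i$ are numbers. The coefficient $b$ may depend on $\tau$ and on the spin
structure. None of them depends on the background or on $(m,n)$. A change of
scheme $G_{\mu\nu}\to G_{\mu\nu}+c\,\alpha'H^2_{\mu\nu}$ preserves this form
and changes the $c_i$ and $b$.

We fix these coefficients in the sector $m=0$, where the path integral is an
ordinary trace with the flow of $nK$ inserted. We shall need the functions
\begin{align}
Y_B(z)&=\frac{z\,\theta_1'(0)}{\theta_1(z)}
=1+\frac{\pi^2}6E_2z^2+\cdots\,,\nonumber\\
Y_\delta(z)&=Y_B(z)\frac{\theta_\delta(z)}{\theta_\delta(0)}
=1-\frac12\wp_\delta z^2+\cdots\,.
\end{align}
If $n^2F^2=32\pi^2z^2$, their expansions are exactly $1+w_BF^2$ and
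$1+w_\delta F^2$.

The first background is the $SU(2)$ model at level $Q-2$, completed by flat
directions and a linear dilaton. Each supersymmetric side has three additional
free fermions in the adjoint representation \cite{CHS}. The characters are
\begin{equation}
{\rm ch}_l(z)=\frac{\Theta_l(z)-\Theta_l(-z)}{i\theta_1(z)}\,,\qquad
\Theta_l(z)=\sum_{r\equiv l\ {\rm mod}\ 2Q}q^{r^2/4Q}e^{i\pi rz}\,.
\end{equation}
For real $z,z'$ and large $Q$, Poisson summation gives
\begin{equation}
\sum_{l=1}^{Q-1}{\rm ch}_l(z)\,\overline{{\rm ch}_l(z')}
=\sqrt{\frac Q{\tau_2}}\;
\frac{e^{-\pi Q(z-z')^2/4\tau_2}-e^{-\pi Q(z+z')^2/4\tau_2}}
{\theta_1(z)\,\overline{\theta_1(z')}}\,,
\end{equation}
up to terms exponentially small in $Q$. At $z'=0$, using
$\theta_1'(0)=2\pi\eta^3$, this becomes
\begin{equation}
\frac{2\pi^2(Q\alpha')^{3/2}}{(4\pi^2\alpha'\tau_2)^{3/2}|\eta|^6}\;
e^{-\pi Qz^2/4\tau_2}\;Y_B(z)\,.
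\label{su2}
\end{equation}
If the twisted side is supersymmetric, the fermions turn $Y_B$ into
$Y_\delta$.

The change of scheme mentioned above shifts the squared radius of the
three-sphere by $8c\alpha'$. We choose the scheme in which it is $Q\alpha'$.
For type II this is the usual scheme, in which the tree-level equations have no
term of relative order $\alpha'$. The numerator in (\ref{su2}) is then the
volume of the sphere. The twist is a shift by the angle $\pi z$ along the Hopf
fibre, so its contribution to $sK^2$ is $\pi Qz^2/4\tau_2$. It has $F=h$, and
hence $F_R=0$ and $n^2F_L^2=32\pi^2z^2$. Comparison of (\ref{su2}) with
(\ref{Cgen}) gives $b=0$ and $c_1=0$. The twist of the other side gives
$c_2=0$.

The second background is flat space, where $nK$ includes a rotation by $2\pi z$
in one plane. Now $F_L=F_R=F$ and $n^2F^2=32\pi^2z^2$. The integral of
$e^{-sK^2}/4\pi^2\alpha'\tau_2$ over that plane is $(2\pi z)^{-2}$. The exact
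trace over its two bosons is
\begin{equation}
\Big|\frac\eta{\theta_1(z)}\Big|^2
=\frac{|Y_B(z)|^2}{(2\pi z)^2\,|\eta|^4}\,,
\end{equation}
and fermions again turn $Y_B$ into $Y_\delta$. This gives $c_1+c_2+c_3=0$, so
$c_3=0$. We conclude that, for all the strings considered,
\begin{equation}
C=w_LF_L^2+\overline{w_R}\,F_R^2\,.
\label{C}
\end{equation}
For the bosonic string nothing had to be fitted, and the two backgrounds are
checks of eq.~(\ref{CB}).

\bigskip

It remains to integrate over the moduli. The sector $m=n=0$ is the amplitude at
zero temperature. It has $C=0$, and we leave it out. Since (\ref{C}) is modular
covariant, the other sectors unfold in the usual way to $m=0$, $n\ne0$, with
$\tau$ in the strip $|\tau_1|\le\frac12$ \cite{unfold}. The integral over
$\tau_1$ is done first and matches the levels.

On a supersymmetric side the spin sum is
$\frac12\big(\theta_3^4-\theta_4^4-(-1)^n\theta_2^4\big)$. It vanishes for even
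$n$ and equals $\theta_2^4$ for odd $n$. The heat equation for $\theta_\delta$
gives
$\wp_\delta\theta_\delta^4=-(\frac{\pi^2}3E_2+\pi i\partial_\tau)\theta_\delta^4$.
Hence the spin sum with $\wp_\delta$ inserted also vanishes for even $n$, and
equals $\wp_2\theta_2^4$ for odd $n$. Here
\begin{equation}
\wp_2=\frac{2\pi^2}3\,U\,,\qquad
U=2E_2(2\tau)-E_2(\tau)=1+24q+24q^2+96q^3+\cdots\,,
\end{equation}
and all coefficients of $U$ are positive. Each side thus contributes
$g-n^2jF_{L,R}^2/96$, where $g=\sum g_Nq^N$ and $j=\sum j_Nq^N$ are
\begin{equation}
\begin{array}{lll}
\text{side of the bosonic string:}&g=\eta^{-24}\,,&j=-\frac12E_2\,g\,,\\[3pt]
\text{heterotic left side:}&g=E_4^2\,\eta^{-24}\,,&j=-\frac12E_2\,g\,,\\[3pt]
\text{supersymmetric side:}&g=\theta_2^4\,\eta^{-12}\,,&j=U\,g\,.
\end{array}
\label{gj}
\end{equation}
With $t=\pi\alpha'\tau_2$ and $M_N^2=4N/\alpha'$, the last integral is
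\begin{equation}
P_N(\beta)=\int_0^\infty\frac{dt}t\,
\frac{e^{-\beta^2/4t-tM_N^2}}{(4\pi t)^{D/2}}\,.
\end{equation}

Consequently $W=\int d^Dx\sqrt G\,\mathcal L$, where, up to total derivatives,
field redefinitions and terms of fourth order,
\begin{equation}
\mathcal L=p(\beta)-\chi_L(\beta)\,(dK+\iota_KH)^2
-\chi_R(\beta)\,(dK-\iota_KH)^2\,,
\label{main}
\end{equation}
with
\begin{align}
p&=\sum_Ng^L_Ng^R_N\sum_nP_N(n\beta)\,,\nonumber\\
\chi_L&=\frac1{96}\sum_Nj^L_Ng^R_N\sum_nn^2P_N(n\beta)\,,\qquad
\chi_R=\frac1{96}\sum_Ng^L_Nj^R_N\sum_nn^2P_N(n\beta)\,.
\label{chi}
\end{align}
The integer $n$ is positive, and it is odd for the superstrings. The function
$p$ is the known pressure. The ratio $|j_N|/g_N$ grows at most as a power of
$N$, while $P_N$ falls as $e^{-\beta M_N}$. For the type II and heterotic
strings, $\chi_L$ and $\chi_R$ are therefore finite for all $\beta$ greater
than the Hagedorn value $\beta_H$. For the bosonic string the tachyon term
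diverges, as it does in $p$.

Symmetry alone allows much more than (\ref{main}). Up to total derivatives there
are eight invariants of second order:
\[
R\,,\quad(\nabla\beta)^2\,,\quad\nabla\beta\cdot\nabla\Phi\,,\quad
(\nabla\Phi)^2\,,\quad F^2\,,\quad h^2\,,\quad F\cdot h\,,\quad H^2\,.
\]
Each could carry its own function of $\beta$, and the three scalar field
equations remove only three of them. The calculation expresses the five
remaining functions through $\chi_L$ and $\chi_R$.

The equations of motion follow by varying $I_0-W$ at fixed $K^\mu$. We need
$\delta\beta=K^\mu K^\nu\delta G_{\mu\nu}/2\beta$,
$\delta K_\mu=\delta G_{\mu\nu}K^\nu$ and $\delta h=-d\,\iota_K\delta B$. With
$\Pi_\pm=\chi_LF_L\pm\chi_RF_R$ we find
\begin{align}
R_{\mu\nu}-\frac14H^2_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi
&=\kappa^2e^{2\Phi}\,T_{\mu\nu}\,,\label{eqG}\\
\nabla_\alpha\big(e^{-2\Phi}H^{\alpha\mu\nu}\big)
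&=8\kappa^2\big(K^\mu\nabla_\alpha\Pi_-^{\alpha\nu}
-K^\nu\nabla_\alpha\Pi_-^{\alpha\mu}\big)\,,\label{eqB}\\
R+4\Box\Phi-4(\nabla\Phi)^2-\frac1{12}H^2&=0\,,\label{eqPhi}
\end{align}
where
\begin{align}
T^{\mu\nu}={}&\mathcal L\,G^{\mu\nu}
+\frac1\beta\frac{\partial\mathcal L}{\partial\beta}K^\mu K^\nu
+4\chi_LF_L^{\mu\alpha}F_L{}^\nu{}_\alpha
+4\chi_RF_R^{\mu\alpha}F_R{}^\nu{}_\alpha\nonumber\\
&+4\big(K^\mu\nabla_\alpha\Pi_+^{\alpha\nu}
+K^\nu\nabla_\alpha\Pi_+^{\alpha\mu}\big)\,.
\label{T}
\end{align}
The derivative $\partial/\partial\beta$ acts on $p$, $\chi_L$ and $\chi_R$. For
the bosonic and heterotic strings, the tree-level terms of relative order
$\alpha'$ are to be added on the left, in the scheme chosen above.

At zeroth order, (\ref{T}) is the perfect fluid of refs.~\cite{Shi,HK,TV}, with
energy density $-\partial(\beta p)/\partial\beta$. Subtracting (\ref{eqPhi})
from the trace of (\ref{eqG}) gives
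\begin{equation}
\Box e^{-2\Phi}-\frac16e^{-2\Phi}H^2=\kappa^2\,T^\mu{}_\mu\,.
\end{equation}
The source of the dilaton is the trace and not the free energy. This answer to
Shiraishi's question is known at zeroth order \cite{HK,TV}. In the field
variables of (\ref{main}) it continues to hold at second order.

\bigskip

The thermal scalar provides an independent test, on an arbitrary solution of
the tree-level equations. We take type II and return to eq.~(\ref{W}), in the
sectors $m=\pm1$ at large $\tau_2$. The leading term is $(q\bar q)^{-1/2}$, for
which $\wp_\delta\to-\pi^2/3$. The sum over $n$ and the integral over $\tau_1$
combine into one Gaussian integral, in which the average of $\lambda^2$ is
$2t/\beta^2-\tau_2^2$. Let $\gamma$ be the metric on the space of orbits of
$K$, of dimension $d=9$, and put $J=F^2+h^2$. Equation (\ref{C}) gives
\begin{equation}
W\simeq\int\frac{dt}t\int\frac{d^dx\sqrt\gamma}{(4\pi t)^{d/2}}\,
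e^{-tm_w^2}\Big[1+\frac{tJ}{48\beta^2}
-\frac{t^2J}{96\pi^2\alpha'^2}\Big]\,,\quad
m_w^2=\frac{\beta^2}{(2\pi\alpha')^2}-\frac2{\alpha'}\,.
\label{ts}
\end{equation}
The thermal scalar has the operator
$-e^{2\varphi}D_ie^{-2\varphi}D^i+m_w^2$, where
$\varphi=\Phi-\frac12\log\beta$ and the connection has field strength
$h/2\pi\alpha'$ \cite{HP,MVZ}. The heat-kernel expansion of this operator
\cite{Vas}, after a partial integration, gives (\ref{ts}) with the bracket
replaced by
\begin{equation}
1+t\Big(\frac16R_\gamma-(\nabla\varphi)^2+\nabla^2\varphi\Big)
-\frac{t^2}{12}\Big(\nabla^2m_w^2+\frac{h^2}{(2\pi\alpha')^2}\Big)\,.
\label{hk}
\end{equation}
Derivatives now refer to $\gamma$. Denoting by $H_\perp$ the part of $H$
orthogonal to $K$, the reduced tree-level equations read
\begin{align}
\nabla^2\beta^2-2\nabla\varphi\cdot\nabla\beta^2
&=\frac12(F^2-h^2)\,,\nonumber\\
R_\gamma+2\nabla^2\varphi
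&=\frac{J-6(\nabla\beta)^2}{2\beta^2}+\frac14H_\perp^2\,,\nonumber\\
(\nabla\varphi)^2-\frac12\nabla^2\varphi
&=\frac{J-8(\nabla\beta)^2}{16\beta^2}+\frac1{24}H_\perp^2\,.
\end{align}
By the first equation, the $t^2$ term of (\ref{hk}) becomes that of (\ref{ts})
plus $-\frac16t^2\nabla\varphi\cdot\nabla m_w^2$. The latter equals
$-\frac16t\nabla^2\varphi$ after a partial integration. The coefficient of $t$
is then
\begin{equation}
\frac16\big(R_\gamma+2\nabla^2\varphi\big)
-\Big((\nabla\varphi)^2-\frac12\nabla^2\varphi\Big)=\frac J{48\beta^2}\,.
\end{equation}
The two expressions agree, including the cancellation of the dilaton and of
$H_\perp^2$.

\bigskip

We turn to the consequences. In Lorentzian signature $K=i\beta u$, where $u$ is
the velocity of the gas. Let $a_\mu$ be its acceleration, $\omega_{\mu\nu}$ the
part of $\nabla_{[\mu}u_{\nu]}$ orthogonal to $u$, and
$E_{\mu\nu}=u^\rho H_{\rho\mu\nu}$. Then (\ref{main}) reads
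\begin{equation}
\mathcal L=p+\beta^2(\chi_L+\chi_R)\big(4\omega^2-8a^2+E^2\big)
+4\beta^2(\chi_L-\chi_R)\,\omega\cdot E\,.
\label{lor}
\end{equation}

For the bosonic string, $q\partial_q\eta^{-24}=-E_2\eta^{-24}$ implies
$j_N=Ng_N/2$. Also $P_N$ is proportional to a Green function in $D+2$
dimensions, so that $P_N''+27P_N'/\beta=M_N^2P_N$. Hence, level by level,
\begin{equation}
\chi_L=\chi_R=\frac{\alpha'}{768}\Big(p''+\frac{27}\beta\,p'\Big)\,.
\end{equation}
In the theory of ref.~\cite{Shi}, the whole gradient correction is thus fixed
by the equation of state.

For type II, every term of $\chi_L=\chi_R\equiv\chi$ is positive. At low
temperature the massless level gives
\begin{equation}
p\simeq\frac{62\pi^5}{945}\,T^{10}\,,\qquad
\chi\simeq\frac{17\pi^3}{2520}\,T^{10}\,,
\end{equation}
where $T=1/\beta$. If six dimensions form a fixed flat torus, its lattice sum
multiplies the integrand of (\ref{W}), and (\ref{ts}) holds with $d=3$. The
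four-dimensional coefficient then behaves as
$\chi\simeq1/(1536\pi^3\alpha'^2\beta\,m_w)$ near $\beta_H$. It diverges as
$(\beta-\beta_H)^{-1/2}$, although the thermal pressure and energy density stay
finite.

For the heterotic string the last term of (\ref{lor}) survives: rotation
polarizes the gas with respect to the antisymmetric tensor. No total derivative
or scalar field equation of this order contains $\omega\cdot E$, so this
coefficient cannot be changed by the redefinitions used above. At low
temperature, $g_0^L=504$, $j_0^L=-240$ and $g_0^R=j_0^R=16$ give
$\chi_R-\chi_L\simeq527\pi^3T^{10}/1680$. We now show that
\begin{equation}
\chi_R>\chi_L\qquad\text{for all }\beta>\beta_H\,.
\label{ineq}
\end{equation}

On the left side, $q\partial_qg^L=2j^L+\eta^{-24}q\partial_qE_4^2$. The last
term has non-negative coefficients, so $j_N^L\le Ng_N^L/2$. On the right side,
\begin{equation}
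g^R=16\prod_{l\ge1}\Big(\frac{1+q^l}{1-q^l}\Big)^8\,,\qquad
q\partial_qg^R=\frac13(U-E_2)\,g^R\,,
\end{equation}
and therefore
\begin{equation}
j^R-\frac12q\partial_qg^R=\frac16\cdot\frac{5U+E_2}{1-q}\cdot(1-q)\,g^R\,.
\end{equation}
The series $(1-q)g^R$ has non-negative coefficients and constant term 16. The
coefficient of $q^N$ in $(5U+E_2)/(1-q)$ is
$6+96\,\Sigma(N)-240\,\Sigma(N/2)$, where
\begin{equation}
\Sigma(x)=\sum_{l\le x}\sigma_1(l)
=\frac12\sum_{l\ge1}\lfloor x/l\rfloor\big(\lfloor x/l\rfloor+1\big)\,.
\end{equation}
We have $\lfloor x/l\rfloor\ge2\lfloor x/2l\rfloor$, and
$2r(2r+1)\ge3r(r+1)$ for every integer $r\ge0$. Thus
$\Sigma(x)\ge3\Sigma(x/2)$, and the coefficient is positive. It follows that
$j_N^R>Ng_N^R/2$. Hence $g_N^Lj_N^R>j_N^Lg_N^R$ at every level, which proves
(\ref{ineq}).

\bigskip

We close with remarks on the range of these results. They are the first terms of
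an asymptotic expansion. The background must vary slowly compared with $\beta$
and with the string length, and near $\beta_H$ also compared with $1/m_w$. The
terms we have found are the leading correction to the thermal source when the
gradients are set by a tree-level solution and the string coupling is small. If
the curvature is produced only by the gas, they are of the same order as the
genus-two pressure, which we have not calculated.

The background was also assumed to be stationary, as is needed for a thermal
circle. In an expanding universe the source has, in addition, non-equilibrium
terms, which this amplitude does not determine. Any description of such a gas
at this order must reduce to eq.~(\ref{T}) in equilibrium, up to field
redefinitions.

\end{document}
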